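\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}

\newcommand{\C}{\mathrm{C}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Non-normal cubic Cayley graphs on simple groups]{Characterising the simple groups that have a non-normal cubic Cayley graph}
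\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Cayley graph on a group $G$ is \emph{normal} if the regular representation of $G$ is normal in the automorphism group of the graph. The problem of deciding which finite simple groups have a connected non-normal cubic Cayley graph was reduced in 2002 to a list of candidates, which includes most groups of Lie type in characteristic two.

We complete the solution: the groups are exactly $\Alt(47)$ and $\Alt(2^m-1)$ with $m\geq 4$. It follows that every connected cubic Cayley graph on a finite simple group is a CI-graph. We also obtain analogous results for edge-transitive graphs of valency four that are not $2$-arc-transitive.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups and graphs are assumed to be finite. Given a group $G$ and an inverse-closed subset $S$ of $G\setminus\{1\}$, we write $\Cay(G,S)$ for the graph on $G$ in which $g$ is joined to $sg$ for each $s\in S$. We identify $G$ with its right-regular representation, which is a subgroup of $\Aut(\Cay(G,S))$. The normaliser of this subgroup is $G\rtimes\Aut(G,S)$, where $\Aut(G,S)$ is the stabiliser of $S$ in $\Aut(G)$, see~\cite{Godsil}.

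\begin{defn}[\cite{Xu,Babai}]
The graph $\Cay(G,S)$ is \emph{normal} if $G$ is normal in $\Aut(\Cay(G,S))$. It is a \emph{CI-graph} if, whenever $\Cay(G,S')\cong\Cay(G,S)$, some automorphism of $G$ maps $S$ to $S'$.
\end{defn}

Thus the automorphism group of a normal Cayley graph can be read off from $\Aut(G)$. This paper is about the following problem: which non-abelian simple groups have a connected cubic Cayley graph that is not normal?

Fang, Praeger and Wang~\cite{FPW} gave a general description of the automorphism groups of connected Cayley graphs on simple groups. In the cubic case, Fang, Li, Wang and Xu~\cite{FLWX} proved normality for all simple groups outside an explicit list. They deduced the CI property for the same groups, leaving it open for the others (see also the survey~\cite{LiSurvey}). The list was shortened in~\cite{XFWX1,XFWX2,ZhangFang}. What remains consists of $\Alt(47)$, the groups $\Alt(2^m-1)$ with $m\geq 3$, and most families of groups of Lie type in characteristic two, see the introduction of~\cite{CXZ}. Non-normal graphs are known on $\Alt(47)$~\cite{XFWX1,XFWX2} and on $\Alt(2^m-1)$ for $m\geq4$~\cite{CXZ}. To our knowledge, the groups of Lie type on the list have remained undecided. Related work includes~\cite{FLX,DuFeng} on edge-transitive graphs of valency four, where groups of Lie type in characteristic two are again among the possible exceptions in~\cite{FLX}, and~\cite{HM} on digraphs of out-valency two.

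Our approach is borrowed from work of Morgan, Morris and Verret~\cite{MMV} on a different question, concerning colour-preserving automorphisms. There, the vertex-stabiliser is a $2$-group, so the regular subgroup has index a power of two, and this leaves very few candidates for the simple normal subgroups of the overgroup. Unwanted candidates are then removed by finding a subgroup of the stabiliser that is preserved on moving along any edge, and is therefore normal~\cite[Lemma~2.5 and Theorem~5.1]{MMV}. In the sequel~\cite{MMV2}, a normal $2$-subgroup of the overgroup is controlled using lower bounds on the dimensions of $G$-modules. Such bounds do not suffice here, since a group of Lie type in characteristic two usually has modules much smaller than its Sylow $2$-subgroups. We instead apply the argument of moving along an edge to fixed spaces in a module. This bounds the dimension in terms of the vertex-stabiliser, whatever the group $G$ may be.

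Section~\ref{sec:prelim} sets up notation and collects the results that we quote. In Section~\ref{sec:modules}, we prove the bound on the dimension and apply it to normal $2$-subgroups. In Section~\ref{sec:constr}, we describe some non-normal graphs of valency four, which show the limits of these results.

Our main results are in Section~\ref{sec:simple}. We show that a non-abelian simple group has a connected non-normal cubic Cayley graph if and only if it is $\Alt(47)$ or $\Alt(2^m-1)$ with $m\geq4$ (Theorem~\ref{thm:cubic}). We prove a similar restriction in valency four (Theorem~\ref{thm:four}), and settle the isomorphism question for all these graphs (Corollary~\ref{cor:CI}). These results are deduced from Theorem~\ref{thm:structure}, which applies to every vertex-transitive group with trivial soluble radical.

\section{Preliminaries}\label{sec:prelim}

Groups act on the right. The largest normal $2$-subgroup of a group $A$ is denoted $\OO_2(A)$, and its socle is denoted $\soc(A)$. If $A$ acts on a graph $\Gamma$, then $A_v$ is the stabiliser of the vertex $v$, and $A_{vu}=A_v\cap A_u$. We write $\Gamma(v)$ for the set of neighbours of $v$.

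\begin{defn}
Let $\Gamma$ be a connected graph and let $A$ be a vertex-transitive subgroup of $\Aut(\Gamma)$. The pair $(\Gamma,A)$ is \emph{admissible} if $A_v$ is a $2$-group and either
\begin{itemize}
\item $\Gamma$ is cubic, or
\item $\Gamma$ has valency four and $A$ is edge-transitive.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:2group}
Let $\Gamma$ be a connected graph and let $A\leq\Aut(\Gamma)$ be vertex-transitive. If $\Gamma$ is cubic and $A$ is not arc-transitive, or if $\Gamma$ has valency four and $A$ is edge-transitive but not $2$-arc-transitive, then $(\Gamma,A)$ is admissible.
\end{lem}
\begin{proof}
The group induced by $A_v$ on $\Gamma(v)$ is intransitive of degree three, or has two orbits of length two, or is transitive but not $2$-transitive of degree four. In each case, it is a $2$-group. Hence an element of $A$ of odd order that fixes a vertex also fixes the neighbours of that vertex. By connectedness, such an element is trivial.
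\end{proof}

The next lemma puts admissible pairs in a common form. The close relationship between these two classes of graphs is well known, see~\cite{PSV} for example.

\begin{lem}\label{lem:shape}
Let $(\Gamma,A)$ be admissible with $A_v\neq1$. There exist a subgroup $P$ of index at most two in $A_v$ and an element $g\in A$ such that, with $X=\langle P,g\rangle$, the following hold:
\begin{itemize}
\item[(i)] $|P:P\cap P^g|\leq2$,
\item[(ii)] $|A:X|\leq2$,
\item[(iii)] no nontrivial subgroup of $P$ is normal in $X$.
\end{itemize}
Moreover, if $\Gamma$ is cubic, then $A=\langle A_v,a,b\rangle$, where $a$ normalises $A_v$, $a^2\in A_v$, and $b$ normalises a subgroup of index two in $A_v$.
\end{lem}
\begin{proof}
Suppose first that $\Gamma$ has valency four and that $A$ is not arc-transitive. Then $A$ has two orbits on arcs, each the reverse of the other, and $A_v$ has two orbits of length two on $\Gamma(v)$. Let $P=A_v$ and let $g\in A$ map $v$ to a neighbour. Clearly, (i) holds. The vertices $v^g$ and $v^{g^{-1}}$ lie in different $P$-orbits, so $\Gamma(v)\subseteq v^X$. By connectedness, $X$ is vertex-transitive, hence $X=A$. This gives (ii) and (iii).

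In the other two cases, we define subgroups $Q<P$ and elements $a$ and $b$ as follows.

If $\Gamma$ has valency four and $A$ is arc-transitive, let $u\in\Gamma(v)$ and let $Q=A_{vu}$. Since $Q$ has index four in the $2$-group $A_v$, we can choose $P$ with $Q<P<A_v$. Let $a\in A_v\setminus P$ and let $b\in A$ reverse the arc $(v,u)$.

If $\Gamma$ is cubic then, since $\Gamma$ is connected and $A_v\neq1$, the group $A_v$ acts nontrivially on $\Gamma(v)$. It thus fixes exactly one neighbour $w$ of $v$ and interchanges the other two. Let $u$ be one of these two. The group $A$ has exactly two orbits on arcs, distinguished by whether the ends of the arc have the same stabiliser, and both orbits are closed under reversal. Let $a\in A$ reverse $(v,w)$, let $b\in A$ reverse $(v,u)$, let $P=A_v=A_w$ and let $Q=A_{vu}$.

In both cases, $|P:Q|=2$, $a$ normalises $P$, $a^2\in P$, $b$ normalises $Q$ and $b^2\in Q$. By connectedness, $A=\langle P,a,b\rangle$. This proves the last statement of the lemma. Let $g=ab$. We have $Q\leq P^b=P^g$, which gives (i). Also, $g^a=ba=b^2g^{-1}a^2\in X$, so $a$ normalises $X$. Since $A=\langle X,a\rangle$ and $a^2\in X$, (ii) follows. Finally, $a$ normalises the core of $P$ in $X$. This core is therefore normal in $A$ and, as it fixes $v$, it is trivial.
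\end{proof}

We will need the following results. The first is the case $p=2$ of Guralnick's classification of subgroups of prime power index. The first two depend on the classification of finite simple groups.

\begin{thm}[{\cite[Theorem~1]{Guralnick}}]\label{thm:Guralnick}
Let $T$ be a non-abelian simple group and let $D$ be a proper subgroup of index $2^m$. Then either $m\geq3$, $T\cong\Alt(2^m)$ and $D$ is a point-stabiliser $\Alt(2^m-1)$, or $T\cong\PSL(2,2^m-1)$ and $D$ is soluble.
\end{thm}

\begin{thm}[\cite{XFWX1,XFWX2}]\label{thm:XFWX}
Let $\Gamma$ be a connected arc-transitive cubic Cayley graph on a non-abelian simple group $G$. If $\Gamma$ is not normal, then $G\cong\Alt(47)$ and $\Aut(\Gamma)\cong\Alt(48)$. Such a graph exists.
\end{thm}

\begin{thm}[\cite{CXZ}]\label{thm:CXZ}
For each $m\geq4$, there is a connected non-normal cubic Cayley graph on $\Alt(2^m-1)$.
\end{thm}

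\begin{lem}[\cite{Babai}]\label{lem:Babai}
A Cayley graph $\Gamma$ on $G$ is a CI-graph if and only if every regular subgroup of $\Aut(\Gamma)$ isomorphic to $G$ is conjugate to $G$ in $\Aut(\Gamma)$.
\end{lem}

\section{Modules and normal $2$-subgroups}\label{sec:modules}

In the first three results of this section, $X=\langle P,g\rangle$ is a group, where $P$ is a subgroup of order $2^n$ with $n\geq1$, and conditions (i) and (iii) of Lemma~\ref{lem:shape} hold. The first lemma is standard and goes back to Glauberman~\cite{Glauberman}. We include the short proof.

\begin{lem}\label{lem:chain}
We have $\bigcap_{i\geq0}P^{g^i}=1$. Moreover, there is an involution $x_1\in P$ such that, with $h=g^{-1}$ and $x_{i+1}=x_i^h$, the group $W_j=\langle x_1,\ldots,x_j\rangle$ has order $2^j$ for $0\leq j\leq n$, and $W_n=P$.
\end{lem}
\begin{proof}
Let $P_j=P\cap P^g\cap\cdots\cap P^{g^j}$. Note that $P_{j+1}=P_j\cap P_j^g$ and, by (i), that $|P_j:P_{j+1}|\leq2$. Thus $P_{j+1}=P_j$ exactly when $g$ normalises $P_j$. Let $t$ be minimal such that $g$ normalises $P_t$. By (iii), $t\geq1$.

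For $0\leq j\leq t-2$, the groups $P_{j+1}$ and $P_{j+1}^h$ are distinct subgroups of index two in $P_j$, so they generate $P_j$. By induction,
$$P_{t-j}=\langle P_{t-1},P_{t-1}^h,\ldots,P_{t-1}^{h^{j-1}}\rangle\qquad\text{for }1\leq j\leq t.$$
Now $P_t$ has index two in $P_{t-1}$ and is normalised by $h$, hence it is normal in each $P_{t-1}^{h^i}$. It is therefore normal in $P_0=P$, and thus in $X$. By (iii), $P_t=1$ and so $t=n$. The result follows on taking $x_1$ to be the generator of $P_{n-1}$, since then $W_j=P_{n-j}$.
\end{proof}

\begin{lem}\label{lem:soluble}
If $M$ is a normal subgroup of $X$ and $M\cap P\neq1$, then $X/M$ is soluble.
\end{lem}
\begin{proof}
Let $1\neq z\in M\cap P$. By Lemma~\ref{lem:chain}, there is $j\geq0$ such that $z\in P^{g^j}$ but $z\notin P^{g^{j+1}}$. Then $z^{g^{-j}}$ lies in $M\cap P$ but not in $P^g$. By (i), it generates $P$ together with $P\cap P^g$, so $PM\leq P^gM$. These two groups are conjugate, hence equal. Thus $PM$ is normal in $X$. The quotient $X/PM$ is cyclic, while $PM/M$ is a $2$-group.
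\end{proof}

The following proposition is the key step. Recall that a \emph{transvection} of an $\FF_2$-space is a map $\xi\mapsto\xi+f(\xi)y$, where $f$ is a non-zero linear form and $y$ is a non-zero vector with $f(y)=0$. Transvections are exactly the invertible linear maps whose fixed space is a hyperplane.

\begin{prop}\label{prop:dimension}
Suppose that $n\geq2$. If $V$ is an irreducible $\FF_2X$-module on which $P$ acts faithfully, then $\dim V\geq n+2$.
\end{prop}
\begin{proof}
We use the notation of Lemma~\ref{lem:chain}. Let $C_j=\C_V(W_j)$, so that
$$V=C_0\geq C_1\geq\cdots\geq C_n.$$
Since $P$ is a $2$-group, $C_n\neq0$.

We claim that all these inclusions are strict. Suppose that $C_j=C_{j+1}$ for some $j<n$. As $W_j^h\leq W_{j+1}$, we have $C_j=C_{j+1}\leq\C_V(W_j^h)=C_jh$, and hence $C_j=C_jh$. Now $x_1$ centralises $C_{j+1}=C_j$, so every $x_i$ centralises $C_j$. It follows that $C_j$ is a non-zero subspace invariant under $\langle P,g\rangle=X$. Thus $C_j=V$ and $x_1$ acts trivially on $V$, a contradiction. This proves the claim, and shows that $\dim V\geq n+1$.

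Assume now that $\dim V=n+1$. Then $C_j$ has codimension $j$ for each $j$. In particular, $x_1$ acts as a transvection, and so do its conjugates. Write
$$\xi x_i=\xi+f_i(\xi)y_i\qquad(\xi\in V,\ 1\leq i\leq n).$$
Since $C_n=\bigcap_i\ker f_i$ has codimension $n$, the forms $f_1,\ldots,f_n$ are linearly independent. The dual of $V$ also satisfies our hypotheses, and the fixed space of $P$ in the dual is the annihilator of $\{y_1,\ldots,y_n\}$. Hence $y_1,\ldots,y_n$ are also linearly independent.

Since $|W_j:W_{j-1}|=2$ for each $j$, every element of $P$ has the form $z=x_{i_1}\cdots x_{i_r}$ with $i_1<\cdots<i_r$. For $\xi\in V$, we have
$$\xi z=\xi+\sum_{\ell=1}^r c_\ell\, y_{i_\ell},\qquad\text{where }c_\ell=f_{i_\ell}(\xi x_{i_1}\cdots x_{i_{\ell-1}}).$$
If $\xi z=\xi$, then every $c_\ell$ is zero and, by induction on $\ell$, every $x_{i_\ell}$ fixes $\xi$. Thus $\C_V(z)=\bigcap_\ell\ker f_{i_\ell}$, which has codimension $r$. It follows that $x_1,\ldots,x_n$ are the only elements of $P$ acting as transvections.

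Consequently, $P$ permutes $x_1,\ldots,x_n$ by conjugation, and so it permutes the vectors $y_1,\ldots,y_n$. Since $y_jx_i=y_j+f_i(y_j)y_i$ and these vectors are independent, we get $f_i(y_j)=0$ for all $i$ and $j$. Hence $y_1,\ldots,y_n$ all lie in $C_n$, which has dimension one. This contradicts $n\geq2$.
\end{proof}

We now return to graphs.

\begin{thm}\label{thm:centralise}
Let $(\Gamma,A)$ be admissible and let $N=\OO_2(A)$. If $A$ has a vertex-transitive subgroup $G$ with $G\cap N=1$, then every perfect subgroup of $A$ centralises $N$.
\end{thm}
\begin{proof}
Note that $|N|=|GN:G|$ divides $|A:G|=|A_v:G_v|$, hence $|N|\leq|A_v|$. If $|A_v|\leq4$, then $\Aut(N)$ is soluble and the result is clear. We may thus assume that $|A_v|\geq8$. Let $P$ and $X$ be as in Lemma~\ref{lem:shape} and write $|P|=2^n$. Then $n\geq2$ and $|N|\leq2^{n+1}$.

Let $L$ be a perfect subgroup of $A$. Since $|A:X|\leq2$, we have $L\leq X$. Refine the Frattini series of $N$ to a series of $X$-invariant subgroups whose factors are irreducible $\FF_2X$-modules, and let $V$ be one of the factors. As $\dim V\leq n+1$, Proposition~\ref{prop:dimension} shows that $\C_X(V)\cap P\neq1$. By Lemma~\ref{lem:soluble}, $X/\C_X(V)$ is soluble, and so $L$ centralises $V$.

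Thus $L$ centralises every factor of the series. By coprime action, $L/\C_L(N)$ is a $2$-group. Being perfect, it is trivial.
\end{proof}

\section{Two constructions for non-normal graphs}\label{sec:constr}

The configuration excluded by Theorem~\ref{thm:centralise} does occur in valency four, once edge-transitivity is dropped. Our first example shows this. It relies on the fact that $\AGL(3,2)$ has a regular subgroup containing no nontrivial translation, see~\cite{Hegedus}.

\begin{eg}\label{eg:affine}
Let $A=\AGL(3,2)=V\rtimes G$, where $V$ is the translation group and $G=\GL(3,2)$. It is well known that $A$ has a subgroup $L\cong\PSL(2,7)$ that acts on the eight points as on the projective line over $\FF_7$. Note that $L$ is a complement to $V$, and that a Sylow $2$-subgroup $P$ of $L$ is regular on the eight points.

The group $P$ lies in two subgroups $L_1$ and $L_2$ of $L$ isomorphic to $\Sym(4)$. These generate $L$, and can be labelled so that $\C_V(L_1)=1$ and $\C_V(L_2)=\langle y\rangle\neq1$. Choose involutions $b_i\in L_i\setminus P$ and let $c=b_2y$. Then $c$ is an involution and
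$$|P:P\cap P^{b_1}|=|P:P\cap P^{c}|=2.$$

Let $H=\langle P,b_1,c\rangle$. We claim that $H=A$. Since $HV=A$ and $V$ is irreducible, the alternative is that $H$ is a complement to $V$. In that case, $H\cap PV=P=L\cap PV$ and, by Gasch\"utz' Theorem~\cite[3.3.2]{KS}, $H=L^w$ for some $w\in V$. Each $x\in L_1$ lies in $H$, as does $x^w$, and these two elements agree modulo $V$. Hence $w$ centralises $L_1$. This gives $w=1$ and $y=b_2c\in L$, a contradiction.

Let $\Gamma$ be the graph on the right cosets of $P$ in $A$, with $Px$ adjacent to $Px'$ when $x'x^{-1}\in Pb_1P\cup PcP$. It is connected and has valency four, and $A$ acts faithfully on it. Since $P$ is regular on the eight points, $G$ is regular on the vertices of $\Gamma$. Thus $\Gamma$ is a non-normal Cayley graph on the simple group $G$. Here $A_v$ is a $2$-group and $G\cap\OO_2(A)=1$, but $G$ does not centralise $\OO_2(A)=V$. The three cosets of $P$ in $L_1$ form a triangle, so $\Gamma$ is not $2$-arc-transitive.
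\end{eg}

The quotient of this graph by $V$ is the line graph of the Heawood graph, which also plays an exceptional role in~\cite{MMV}. Our second example is a special case of a construction from~\cite{FirstCCA}.

\begin{eg}\label{eg:24}
Let $G$ be a non-abelian simple group generated by an element $t$ of order four and an involution $y$. Let $\tau=t^2$ and $s=y\tau$. Since $\tau$ is not central, $s$ has order greater than two, and $S=\{s^{\pm1},t^{\pm1}\}$ is a generating set of size four. The involution $\tau$ inverts $s$, and the dihedral group $\langle s,\tau\rangle$ is a proper subgroup of $G$. By~\cite[Proposition~2.5]{FirstCCA}, $\Cay(G,S)$ has an automorphism that does not normalise $G$.
\end{eg}

\section{Simple groups and valency at most four}\label{sec:simple}

Recall that a \emph{component} of a group $A$ is a quasisimple subnormal subgroup, and that distinct components commute. The generalised Fitting subgroup of $A$ is the product of the Fitting subgroup and the components. It contains its own centraliser in $A$, see~\cite[Section~6.5]{KS}.

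\begin{thm}\label{thm:structure}
Let $(\Gamma,A)$ be admissible and let $G$ be a vertex-transitive subgroup of $A$ with no nontrivial soluble normal subgroup. Then $A$ has a normal subgroup $T_1\times\cdots\times T_k$, where the $T_i$ are non-abelian simple groups, such that the following hold:
\begin{itemize}
\item[(i)] $\soc(G)=(G\cap T_1)\times\cdots\times(G\cap T_k)$,
\item[(ii)] for each $i$, either $T_i\leq G$, or $T_i\cong\Alt(2^m)$ and $G\cap T_i\cong\Alt(2^m-1)$ for some $m\geq3$.
\end{itemize}
\end{thm}
\begin{proof}
Since $A=GA_v$, the index $|A:G|$ is a power of $2$. It follows, by induction along a subnormal series, that $|K:G\cap K|$ is a power of $2$ for every subnormal subgroup $K$ of $A$. Moreover, $G\cap K$ is subnormal in $G$, so it is trivial if it is soluble. In particular, every soluble normal subgroup of $A$ is a $2$-group. Thus the Fitting subgroup of $A$ is $N=\OO_2(A)$, and $G\cap N=1$.

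Let $T_1,\ldots,T_k$ be the components of $A$ and let $D_i=G\cap T_i$. Fix $i$ and let $Z$ be the centre of $T_i$. We have $Z\leq N$, so $D_i\cap Z=1$ and $D_i$ embeds in the simple group $T_i/Z$ with index a power of $2$. Note that $D_i$ is nontrivial, and hence insoluble. We show that $Z=1$ and that (ii) holds.

\textbf{Case 1:} $D_iZ=T_i$.

In this case, $T_i=D_i\times Z$. As $T_i$ is perfect, $Z=1$ and $T_i=D_i\leq G$.

\textbf{Case 2:} $D_iZ<T_i$.

By Theorem~\ref{thm:Guralnick}, $T_i/Z\cong\Alt(2^m)$ with $m\geq3$, and $D_i$ maps isomorphically onto a point-stabiliser. If $Z\neq1$, then $T_i$ is the double cover of $\Alt(2^m)$. In this group, both preimages of a product of two disjoint transpositions have order four. This is impossible, as $D_i$ contains an involution that is such a preimage. Hence $Z=1$.

We have shown that the product $E$ of the components is $T_1\times\cdots\times T_k$ and that (ii) holds. Clearly, $E$ is normal in $A$. It remains to prove (i).

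The socle of $G$ is a direct product of non-abelian simple groups, and each $D_i$, being simple and subnormal in $G$, is one of the factors. Suppose that there is another factor $L$. Then $L$ centralises each $D_i$. Since $L$ permutes the components of $A$, it normalises each $T_i$. By (ii), the identity is the only automorphism of $T_i$ that centralises $D_i$, hence $L$ centralises $E$. By Theorem~\ref{thm:centralise}, $L$ also centralises $N$. Thus $L$ centralises the generalised Fitting subgroup $NE$, and so lies in its centre. This contradicts the fact that $L$ is non-abelian.
\end{proof}

If $G$ is simple, then $k=1$ in Theorem~\ref{thm:structure}. Before applying this to cubic Cayley graphs, we dispose of the smallest alternating group that it allows.

\begin{lem}\label{lem:A7}
Let $\Gamma$ be a connected cubic graph. There are no subgroups $G<T\leq\Aut(\Gamma)$ such that $G\cong\Alt(7)$ is regular on the vertices and $T\cong\Alt(8)$.
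\end{lem}
\begin{proof}
Suppose otherwise and let $P=T_v$. Then $|P|=8$, so $(\Gamma,T)$ is admissible. We view $T$ in its natural action on eight points, in which $G$ is a point-stabiliser and $P$ is regular. By Lemma~\ref{lem:shape}, $T=\langle P,a,b\rangle$, where $a$ normalises $P$, $a^2\in P$, and $b$ normalises a subgroup $Q$ of index two in $P$.

Since $T$ is simple, $Q^a\neq Q$. The group $Q\cap Q^a$ thus has order two, and it is normalised by $P$ and by $a$. It cannot be normalised by $b$, hence $Q$ is not cyclic. It follows that $P=QQ^a$ is elementary abelian or dihedral.

Suppose that $P$ is elementary abelian. Its normaliser in $\Sym(8)$ is $\AGL(3,2)$, and the normaliser of $Q$ in this group has order $8\cdot24=192$. On the other hand, $Q$ is semiregular with two orbits, so its centraliser in $\Sym(8)$ is $Q\wr\ZZ_2$, and its normaliser in $\Sym(8)$ has order at most $32\cdot6=192$. Hence $b$ normalises $P$ and $P$ is normal in $T$, a contradiction.

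Suppose now that $P$ is dihedral, generated by involutions $x$ and $y$, and let $z$ be its central involution. Identify the eight points with the elements of $P$, so that the normaliser of $P$ in $\Sym(8)$ is $P\rtimes\Aut(P)$. Conjugation by $x$ and conjugation by $y$ each induce a product of two transpositions. The automorphism interchanging $x$ and $y$ induces $(x\ \ y)(xz\ \ yz)(xy\ \ yx)$, which is odd. Since $P$ consists of even permutations and the inner automorphisms have index two in $\Aut(P)$, every permutation inducing an outer automorphism of $P$ is odd. As $Q^a\neq Q$, the element $a$ is such a permutation, contradicting $a\in T$.
\end{proof}

We can now solve the problem stated in the introduction.

\begin{thm}\label{thm:cubic}
A non-abelian simple group $G$ has a connected non-normal cubic Cayley graph if and only if $G\cong\Alt(n-1)$, where $n=48$ or $n=2^m$ with $m\geq4$. For every such graph $\Gamma$, the group $G$ is contained in a normal subgroup of $\Aut(\Gamma)$ isomorphic to $\Alt(n)$.
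\end{thm}
\begin{proof}
The graphs exist by Theorems~\ref{thm:XFWX} and~\ref{thm:CXZ}. Conversely, let $\Gamma$ be a connected non-normal cubic Cayley graph on $G$ and let $A=\Aut(\Gamma)$. If $A$ is arc-transitive, then Theorem~\ref{thm:XFWX} gives the result with $n=48$. Otherwise, $(\Gamma,A)$ is admissible by Lemma~\ref{lem:2group}. By Theorem~\ref{thm:structure}, $G$ lies in a simple normal subgroup $T$ of $A$. Since $G$ is not normal in $A$, we have $T\cong\Alt(2^m)$ and $G\cong\Alt(2^m-1)$ for some $m\geq3$. By Lemma~\ref{lem:A7}, $m\neq3$.
\end{proof}

A Cayley graph on $G$ is a \emph{graphical regular representation} if its automorphism group is $G$. For this, it is necessary that $\Aut(G,S)=1$. The question of when this condition is also sufficient goes back to Godsil~\cite{Godsil}, and the following is immediate from Theorem~\ref{thm:cubic}.

\begin{cor}
Let $G$ be a non-abelian simple group, isomorphic to neither $\Alt(47)$ nor $\Alt(2^m-1)$ with $m\geq4$, and let $S$ be an inverse-closed generating set of three non-identity elements. Then $\Aut(\Cay(G,S))=G\rtimes\Aut(G,S)$. In particular, $\Cay(G,S)$ is a graphical regular representation if and only if $\Aut(G,S)=1$.
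\end{cor}

We turn to valency four. The $2$-arc-transitive graphs were treated by Du and Feng~\cite{DuFeng}, and our next result covers all other edge-transitive graphs.

\begin{thm}\label{thm:four}
Let $\Gamma$ be a connected Cayley graph of valency four on a non-abelian simple group $G$, and suppose that $\Gamma$ is edge-transitive but not $2$-arc-transitive. If $\Gamma$ is not normal, then $G\cong\Alt(2^m-1)$ for some $m\geq3$, and $G$ is contained in a normal subgroup of $\Aut(\Gamma)$ isomorphic to $\Alt(2^m)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:2group}, $(\Gamma,\Aut(\Gamma))$ is admissible, so Theorem~\ref{thm:structure} applies.
\end{proof}

Example~\ref{eg:affine} shows that edge-transitivity cannot be omitted from Theorem~\ref{thm:four}. Example~\ref{eg:24} shows that, among all graphs of valency four, non-normal ones arise on every simple group generated by elements of orders two and four.

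\begin{cor}\label{cor:CI}
Let $\Gamma$ be a connected Cayley graph on a non-abelian simple group $G$. If $\Gamma$ is cubic, or if $\Gamma$ has valency four and is edge-transitive but not $2$-arc-transitive, then $\Gamma$ is a CI-graph.
\end{cor}
\begin{proof}
Let $A=\Aut(\Gamma)$. By Theorems~\ref{thm:cubic} and~\ref{thm:four}, $A$ has a normal subgroup $T$ containing $G$ such that either $T=G$, or $T\cong\Alt(n)$ and $G\cong\Alt(n-1)$ with $n\geq8$. Since $\Gamma$ is connected of valency at most four, $A_v$ is a $\{2,3\}$-group and is thus soluble. As $A=TA_v$, the quotient $A/T$ is also soluble.

Let $H$ be a subgroup of $A$ isomorphic to $G$. Since $H$ is perfect, $H\leq T$. If $T=G$, then $H=G$. Otherwise, $G$ and $H$ both have index $n$ in $\Alt(n)$. As $n\neq6$, they are point-stabilisers and hence are conjugate. The result follows from Lemma~\ref{lem:Babai}.
\end{proof}

\begin{rem}
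Theorem~\ref{thm:cubic} determines the groups, but we have not classified the non-normal cubic Cayley graphs on $\Alt(2^m-1)$. Nor have we decided whether the case $m=3$ occurs in Theorem~\ref{thm:four}.
\end{rem}

\end{document}
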